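# What Is the Sum Capacity of a Large Broadcast Channel with Finite Rate Feedback?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station with $L$ antennas serves $m$ single-antenna users over Rayleigh block fading, and each user describes its channel with a number of bits proportional to $L$. Earlier large system analyses evaluate particular precoders. We determine the sum capacity per antenna, over all quantizers and all codes, up to an error that vanishes as $L$ and $m$ grow linearly. The result holds at every signal-to-noise ratio (SNR), for heterogeneous users, and for every fixed length of the fading block. For identical users the limit is explicit, and it is attained by turning off antennas instead of users.

## I. Introduction

With perfect channel knowledge, dirty paper coding achieves the sum capacity of a multi-antenna broadcast channel [8]. With finite rate feedback some interference always remains [2], and the capacity is unknown.

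Dai, Liu, Rider and Gao [1] let the numbers of antennas, users and feedback bits grow linearly. They computed the throughput per antenna, or *spatial efficiency*, of zero forcing with isotropic codebooks, on/off power, and a user selection that ignores channel directions. Wagner, Couillet, Debbah and Slock [3] analyzed regularized zero forcing with power allocation. Vaze and Varanasi [4] analyzed zero forcing dirty paper coding. In finite systems, rate splitting can improve on dirty paper coding [5]. All of these are achievability results. The converses of Lapidoth, Shamai and Wigger [6] and of Davoodi and Jafar [7] concern degrees of freedom at high SNR. To our knowledge, no matching converse at finite SNR was known in the regime of [1].

This paper finds the largest possible spatial efficiency. The main results are as follows.

- For heterogeneous systems, the sum capacity per antenna is asymptotically the value of a deterministic max-min problem (Theorem 1). The converse covers arbitrary quantizers, user selection, power control and nonlinear coding.
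- If the fading changes with every symbol, this problem reduces to allocating power and feedback bits among antennas (Theorem 2).
- For identical users we solve the problem for every fixed fading block length (Theorem 3). As the SNR grows, the optimal fraction of active antennas tends to zero, and the spatial efficiency tends to one user's feedback rate per antenna.

Reducing the channel dimension to save feedback is a familiar design [9]. The main contribution here is the converse.

## II. System Model

A fading block consists of $T$ symbols. In each block the base station sends $\mathbf X\in\mathbb C^{L\times T}$ and user $i$ receives
$$\mathbf Y_i=\sqrt{\gamma_i}\,\mathbf h_i^\dagger\mathbf X+\mathbf W_i .$$
The entries of $\mathbf h_i$ and $\mathbf W_i$ are independent $\mathcal{CN}(0,1)$ across users and blocks. A code spans $n$ blocks and carries independent messages $M_1,\dots,M_m$. Logarithms are natural.

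- **A1)** User $i$ knows $\mathbf h_i$. In each block it announces to all terminals an index with at most $e^{Lr_i}$ values. The index is any function of the current $\mathbf h_i$, possibly time-varying and privately randomized.
- **A2)** The input is any function of the messages and the indices announced so far, with $\sum_t\mathrm E\|\mathbf X_t\|_F^2\le nT\rho$.

Let $\bar C_L(\rho)$ be the sum capacity per symbol, divided by $L$. It is concave in $\rho$ by time sharing. We fix $T$ and $\rho>0$, and let $L\to\infty$ with $m/L\to\bar m\in(0,\infty)$, $0<\gamma_i\le\bar\gamma$ and $0\le r_i\le\bar r$.

A general quantizer destroys circular symmetry, so we identify $\mathbb C^k$ with $\mathbb R^{2k}$. Put $d=2LT$, $p=2T$, $x=\sqrt L\,\mathbf X\in\mathbb R^d$ and $h_i=\sqrt2\,\mathbf h_i\sim\mathcal N(0,I_{2L})$. For $v\in\mathbb C^T=\mathbb R^p$, let $O_v$ be the map $x\mapsto xv$. Then $O_vO_v^\top=\|v\|^2I$. After rescaling, the channel is
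$$y_i=H_ix+W_i,\qquad v^\top H_i=L^{-1/2}h_i^\top O_v,\qquad W_i\sim\mathcal N(0,\gamma_i^{-1}I_p).$$
An estimate $\hat h_i$ defines $\hat H_i$ in the same way. For symmetric $\Sigma$ and $Q$ of sizes $2L$ and $d$, define the symmetric $p\times p$ matrix $\Sigma[Q]$ by
$$v^\top\Sigma[Q]v=L^{-1}\operatorname{tr}(\Sigma O_vQO_v^\top).$$

We write $\mathsf H,\mathsf h,\mathsf I$ for entropy, differential entropy and mutual information, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Constants $C$ may depend on $T,\rho,\bar m,\bar\gamma,\bar r$ and on a small parameter $\epsilon$. Constants $C_0$ do not depend on $\epsilon$. All $o(1)$ terms refer to $L\to\infty$ and are uniform in $n$, the code and the quantizers.

## III. Asymptotic Analysis

### A. The Quantization Error

Call $w$ *$\sigma^2$-subgaussian* if $\mathrm Ee^{a^\top w}\le e^{\sigma^2\|a\|^2/2}$ for all $a$. A small amount of side information makes both the quantization error and the codeword subgaussian.

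**Lemma 1.** *Let $\mu$ be a probability measure on $\{\|x\|\le b\}$, let $\lambda>0$, and put $\alpha=e^{-\lambda b^2/2}$. Then $\mu=\sum_{g\ge1}\alpha(1-\alpha)^{g-1}\mu_g$, where each $\mu_g$ is $\lambda^{-1}$-subgaussian about its mean. The label $g$ has entropy at most $1+\lambda b^2/2$.*

This is in the spirit of the low-entropy decompositions in [10]. Optimized Gaussian tilts, which the proof uses, also appear in convex geometry [11].

The next result says that the residual interference is then Gaussian for most users, although the input is chosen after seeing the feedback.

**Proposition 1.** *Let $(h_i,c_i)$, $i\in\mathcal A$, be independent pairs, with $|\mathcal A|/L^{3/4}\to\infty$. Suppose each $h_i$ is within total variation $o(1)$ of $\mathcal N(0,I_{2L})$. Suppose that, given $c_i$, the error $e_i=h_i-\mathrm E[h_i|c_i]$ is $C$-subgaussian, with covariance $\Sigma_i$ and characteristic function $\phi_i$. Let $w$ be $(C/L)$-subgaussian with $\|w\|\le C$, depending on the $c_i$ in any way. Then, for $i$ uniform on $\mathcal A$,*
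$$\phi_i(w)-e^{-w^\top\Sigma_iw/2}\to0\quad\text{in probability}.$$

Both results are proved in Appendix A.

### B. The Optimal Spatial Efficiency

Let $\psi(s)=\log s-1+1/s$ for $s\ge1$, and $\psi(s)=0$ for $s\le1$. For $S\ge0$ and $N>0$ put
$$\Psi(S,N)=\max_{P\ge0}\{\log\det(I+PS)-\operatorname{tr}PN\}=\operatorname{tr}\psi(N^{-1/2}SN^{-1/2}).\tag{1}$$
Let $\mathcal D(r)=\{\Sigma:0<\Sigma\le I_{2L},\ \log\det\Sigma\ge-2Lr\}$, and define
$$\mathcal F(Q,K)=\frac1d\Big[\log\det(I+K^{-1}Q)+\sum_{i=1}^m\max_{\Sigma\in\mathcal D(r_i)}\Psi\big((I-\Sigma)[K],\ \gamma_i^{-1}I+\Sigma[Q]\big)\Big],$$
$$\mathcal V_L(\rho)=\sup_{Q\ge0,\ \operatorname{tr}Q\le LT\rho}\ \inf_{K>0}\mathcal F(Q,K).$$
Here $Q$ is an input covariance, $\Sigma$ is a quantization error covariance, and $K$ is the mean noise covariance of a fictitious receiver. Write $\operatorname{cav}$ for the least concave majorant in $\rho$.

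**Theorem 1.** $\ \bar C_L(\rho)-\operatorname{cav}\mathcal V_L(\rho)\to0$.

See Appendices B–D for the proof.

### C. Allocation of Power and Feedback Bits

For vectors in $\mathbb R^L$, let $\langle\cdot\rangle$ denote the average over antennas, and take products entrywise.

**Theorem 2.** *If $T=1$, Theorem 1 holds with $\mathcal V_L(\rho)$ replaced by*
$$\sup_{q\ge0,\ \langle q\rangle\le\rho}\ \inf_{k>0}\Big\{\big\langle\log(1+q/k)\big\rangle+\frac1L\sum_{i=1}^m\psi\Big(\max_D\frac{\langle(1-D)k\rangle}{\gamma_i^{-1}+\langle Dq\rangle}\Big)\Big\},\tag{2}$$
*where the $i$th maximum is over $D\in(0,1]^L$ with $\langle\log(1/D)\rangle\le r_i$.*

The proof is in Appendix E.

## IV. Design of Homogeneous Systems

Let $\gamma_i=1$ and $r_i=r>0$, and put
$$\eta(\xi)=\frac{\rho(1-e^{-\xi})}{1+\rho e^{-\xi}}.$$
With $\bar sL$ on-users, the spatial efficiency of [1] is $\bar s\log(1+\eta(r)(1-\bar s)/\bar s)$. The optimum is as follows.

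**Theorem 3.** *For every fixed $T$,*
$$\lim_{L\to\infty}\bar C_L(\rho)=\max_{0<a\le1}\ \min_{0<u\le1}\Big\{a\log\big(1+u\,\eta(r/a)\big)+\bar m(u-1-\log u)\Big\}.\tag{3}$$

The proof is in Appendix F. The minimizer solves the quadratic equation $\bar m(1-u)(1+u\eta)=au\eta$. The parameter $a$ is the fraction of antennas that are turned on, and the users spend all their bits on those antennas. The limit is strictly increasing in $\bar m$, so discarding a fixed positive fraction of the users always loses throughput.

**Corollary 1.** *The limit (3) is at most $r$. As $\rho\to\infty$, it tends to $r$ and the optimal $a$ tends to $0$.*

*Proof.* The upper bound follows from $u=1$ and $1+\eta(\xi)\le e^\xi$. For $a<\bar m$, the inequality $1+u\eta\ge u(1+\eta)$ shows that the inner minimum is at least $a\log(1+\eta)-a^2/\bar m$. This tends to $r-a^2/\bar m$ as $\rho\to\infty$. Finally, the inner minimum increases with $\rho$. At $\rho=\infty$ it is continuous in $a>0$ and strictly less than $r$, because the derivative at $u=1$ is positive. ∎

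As an example, take $m=L$, an SNR of 20 dB and $L$ feedback bits per user. The optimized formula of [1] gives 0.52 bits per antenna. The inner minimum in (3) is 0.83 bits at $a=1$ and 0.91 bits at $a=1/4$.

## V. Conclusion

We have determined the optimal spatial efficiency under finite rate feedback. The proof shows that, to first order in $L$, no code can exploit the structure of the interference caused by quantization. The converse keeps $T$ fixed as $L$ grows. We do not know whether the same limit holds when $T$ is comparable to $L$.

## Appendix

### A. Proofs of Lemma 1 and Proposition 1

*Proof of Lemma 1.* Let $z$ maximize $Z(z)=\int e^{-\lambda\|x-z\|^2/2}d\mu$, and put $d\mu_1=e^{-\lambda\|x-z\|^2/2}d\mu/Z(z)$. The inequality $Z(z+a/\lambda)\le Z(z)$ reads
$$\int e^{a^\top(x-z)}d\mu_1\le e^{\|a\|^2/(2\lambda)}.$$
Also $Z(z)\ge Z(0)\ge\alpha$, so $\alpha\mu_1\le\mu$. Repeat the construction with $(\mu-\alpha\mu_1)/(1-\alpha)$. A geometric law has entropy at most $1+\log(1/\alpha)$. ∎

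Proposition 1 needs two tools. First, if $w$ is $\sigma^2$-subgaussian and $a$ is random with $\|a\|\le1$, the Donsker–Varadhan inequality gives, as in [14],
$$\mathrm E\,a^\top w\le\sqrt{2\sigma^2\,\mathsf I(a;w)}.\tag{4}$$

Second, let $w$ be a real vector of dimension $O(L)$ with $\|w\|\le C$. Its *sketch* is $z=w+\zeta$, where $\zeta\sim\mathcal{CN}(0,\beta I)$ is fresh complex noise and $\beta=L^{-3/4}$. This adapts the Gaussian smoothing of multilinear forms in [12]. We have $\mathsf I(w;z)\le CL^{3/4}$. For symmetric $A$ with $\|A\|\le C$,
$$\mathrm E_\zeta|z^\top Az-w^\top Aw|^2=4\beta\|Aw\|^2+2\beta^2\|A\|_F^2=O(L^{-1/2}).\tag{5}$$
Here $\top$ involves no conjugation. If $e,e'\in\mathbb R^{2L}$ are independent copies of a $C$-subgaussian vector with (entire) characteristic function $\phi$, then for $|s|\le1$,
$$\mathrm E_\zeta|\phi(sz)-\phi(sw)|^2=\mathrm E\big[e^{\mathrm isw^\top(e-e')}(e^{s^2\beta e^\top e'}-1)\big]=O(L^{-1/4}).\tag{6}$$
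The last bound follows from Cauchy–Schwarz and $1\le\mathrm Ee^{te^\top e'}\le(1-C^2t^2)^{-L}$ for small $t$.

*Proof of Proposition 1.* Write $\approx$ when a difference tends to zero in probability. Let $z$ be the sketch of $w$. By (5) and (6), it suffices to prove
$$\phi_i(z)\approx e^{-z^\top\Sigma_iz/2}.\tag{7}$$
This statement involves only $(c_i,z)$. Independence gives $\sum_i\mathsf I(c_i;z)\le\mathsf I(w;z)=o(|\mathcal A|)$. By Pinsker's inequality, we may therefore prove (7) assuming that $(w,z)$ is independent of $(h_i,c_i)$. We drop the index $i$.

Let $w'$ be a conditionally independent copy of $w$ given $z$, and let $b=\mathrm E[\|w\|^2\mid z]$. By (5), $\|w\|^2\approx\|w'\|^2\approx b$. Applying (4) to $a=\operatorname{sign}(w^\top w')w'/C$ gives $w^\top w'\approx0$. The second moment argument for random projections [13] now gives
$$\mathrm E\big|\mathrm E[e^{\mathrm isw^\top h}|z,h]-e^{-s^2b/2}\big|^2=\mathrm E\big[e^{-s^2\|w-w'\|^2/2}-2e^{-s^2(b+\|w\|^2)/2}+e^{-s^2b}\big]+o(1)\to0.$$
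Average over $h$ given $c$, and use $\phi(sw)\approx\phi(sz)\approx\phi(sw')$. With $\hat h=\mathrm E[h|c]$, we obtain
$$\int_{-1}^1\Big|\phi(sw')\,\mathrm E[e^{\mathrm isw^\top\hat h}|z,c]-e^{-s^2b/2}\Big|^2ds\approx0.\tag{8}$$

Now suppose that $\mu_L$ are $C$-subgaussian laws on $\mathbb R$, that $\nu_L$ are arbitrary laws, and that $\hat\mu_L\hat\nu_L-e^{-s^2b_L/2}\to0$ in $L^2[-1,1]$ with $b_L$ bounded. Then $\mu_L*\nu_L$ is tight, and hence so is $\nu_L$. For any subsequential limits, the characteristic function of $\mu*\nu$ is Gaussian on $[-1,1]$, so $\mu*\nu$ is Gaussian. Cramér's theorem states that the convolution factors of a Gaussian law are Gaussian, possibly degenerate. Hence $\hat\mu_L(1)-e^{-\operatorname{Var}(\mu_L)/2}\to0$.

Applied to (8), this gives $\phi(w')\approx e^{-w'^\top\Sigma w'/2}$. By (5) and (6), this is (7). ∎

### B. Auxiliary Estimates

Let $N\ge\bar\gamma^{-1}I$. The maximizer in (1) is $P=N^{-1/2}g(N^{-1/2}SN^{-1/2})N^{-1/2}$, where $g(s)=(1-1/s)_+$. It satisfies
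$$0\le P\le\bar\gamma I,\qquad\nabla_S\Psi=\tilde P:=(I+PS)^{-1}P,\qquad\operatorname{tr}\tilde PS=\operatorname{tr}PN.\tag{9}$$
Using this $P$ as a trial matrix gives
$$S\le S'+\delta I,\quad N\ge N'-\delta I\quad\Longrightarrow\quad\Psi(S,N)\le\Psi(S',N')+2p\bar\gamma\delta.\tag{10}$$

The next lemma is a form of the Wasserstein continuity of entropy [15].

**Lemma 2.** *Let $A,B$ be square integrable random vectors, and let $W\sim\mathcal N(0,\sigma^2I)$ be independent of $(A,B,U)$. Then*
$$|\mathsf h(A+W|U)-\mathsf h(B+W|U)|\le\frac2\sigma\sum_j\|A_j-B_j\|_{3/2}.$$

*Proof.* The conditional score of $Y_s=A+s(B-A)+W$ is $-\sigma^{-2}\mathrm E[W|Y_s,U]$. Hence $\frac{d}{ds}\mathsf h(Y_s|U)=\sigma^{-2}\mathrm E\big[(B-A)^\top\mathrm E[W|Y_s,U]\big]$. Apply Hölder's inequality to each coordinate. ∎

**Lemma 3.** *Let $\mathcal F^+$ be $\mathcal F$ with every $r_i$ increased by $3\epsilon$. Put $\Lambda=\epsilon^{-1/2}$ and $Q_1=\min(Q,\Lambda)$, taken spectrally. For every $K>0$ there is $0<K_1\le2\Lambda I$ with*
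$$\mathcal F^+(Q,K_1)+\frac\epsilon d\operatorname{tr}(Q+K_1)\le\mathcal F(Q_1,K)+C_0\epsilon^{1/3}\Big(1+\frac{\operatorname{tr}Q}d\Big).$$

*Proof.* Take $K_1=(K^{-1}+\Lambda^{-1}I)^{-1}+\Lambda^{-1}I$. Since $K_1^{-1}\le K^{-1}+\Lambda^{-1}I$ and $K_1^{-1}\le\Lambda I$,
$$\log\det(I+K_1^{-1}Q)\le\log\det(I+K^{-1}Q_1)+\frac{1+\log(1+\Lambda^2)}\Lambda\operatorname{tr}Q.$$
If $\Sigma\in\mathcal D(r+3\epsilon)$, then $\Sigma'=\Sigma^{r/(r+3\epsilon)}$ lies in $\mathcal D(r)$, and $\Sigma'-\Sigma\ge0$ has trace at most $6\epsilon L$. Thus $(I-\Sigma)[K_1]\le(I-\Sigma')[K]+14\sqrt\epsilon I$ and $\Sigma[Q]\ge\Sigma'[Q_1]-6\sqrt\epsilon I$. Now use (10). ∎

The last lemma is a deterministic equivalent of the type used in [3]. It does not need independent entries.

**Lemma 4.** *Let $(\hat H_i,S_i,N_i)$ be independent triples with $0\le S_i\le CI$, $N_i\ge\bar\gamma^{-1}I$ and $\mathrm E\|\hat H_ia\|^4\le C\|a\|^4/L^2$ for all $a$. Define $P_i,\tilde P_i$ as in (9). Suppose that deterministic matrices $B\ge\epsilon I$ and $K$ satisfy*
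$$K^{-1}=B+\sum_i\mathrm E\,\hat H_i^\top\tilde P_i\hat H_i\tag{11}$$
*and $\|\hat H_iK\hat H_i^\top-S_i\|_2\le CL^{-1/2}$. Put $R=(B+\sum_i\hat H_i^\top P_i\hat H_i)^{-1}$. Then:*

(a) *$\mathrm E|\operatorname{tr}M(R-K)|\le C\sqrt L$ if $M$ is symmetric, $\|M\|\le1$, and $M$ is independent of some $m-1$ of the triples jointly.*

(b) *$\mathrm E\|\hat H_iR\hat H_i^\top-S_i(I+P_iS_i)^{-1}\|\le CL^{-1/2}$.*

(c) *$\mathrm E\log\det(KR^{-1})=\sum_i\mathrm E\Psi(S_i,N_i)+O(\sqrt L)$.*

*Proof.* Let $A_i=\mathrm E\hat H_i^\top\tilde P_i\hat H_i$. Then $\|A_i\|\le C/L$ and $\mathrm E\|\hat H_i\|^4\le C$. Interpolate from $R_0=K$ to $R_m=R$ by
$$R_j=\Big(B+\sum_{i\le j}\hat H_i^\top P_i\hat H_i+\sum_{i>j}A_i\Big)^{-1}.$$
Let $R_j'$ omit the $j$th term. Put $S_j'=\hat H_jR_j'\hat H_j^\top$ and $\tilde P_j'=(I+P_jS_j')^{-1}P_j$. All these resolvents have norm at most $1/\epsilon$, and
$$R_j-R_{j-1}=R_j'(A_j-\hat H_j^\top\tilde P_j'\hat H_j)R_j'+O(L^{-2}),\qquad\|\tilde P_j'-\tilde P_j\|\le\bar\gamma^2\|S_j'-S_j\|.$$

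Let $\delta_j=\sup\|a^\top(R_j-K)b\|_2$ over fixed unit vectors $a,b$. Since $R_j'$ is independent of the $j$th triple, $\|S_j'-S_j\|_2\le C(\delta_{j-1}+L^{-1/2})$. The increment $a^\top(R_j-R_{j-1})b$ has $L^2$ norm at most $C/L$. By Cauchy–Schwarz, its conditional mean given the earlier triples has $L^2$ norm at most $CL^{-1}(\delta_{j-1}+L^{-1/2})$. Summing the martingale and drift parts gives
$$\delta_j\le CL^{-1/2}+CL^{-1}\sum_{l<j}\delta_l .$$
By Gronwall's inequality, $\delta_j$ and $\|S_j'-S_j\|_2$ are $O(L^{-1/2})$.

For (a) and (b), place the user in question last. Part (a) follows by expanding the trace in eigenvectors of $M$, because $R-R_m'$ has rank at most $p$. Part (b) follows because $\hat H_mR\hat H_m^\top=S_m'(I+P_mS_m')^{-1}$ differs from the target by at most $C(1+\|S_m'\|)\|S_m'-S_m\|$. For (c), sum
$$\mathrm E\log\det(R_{j-1}R_j^{-1})=\mathrm E[\log\det(I+P_jS_j')-\operatorname{tr}\tilde P_jS_j']+O(1/L)$$
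over $j$ and use (9). ∎

### C. Proof of Theorem 1: Converse

By Fano's inequality, it suffices to bound the sum over $i$ of the information between $M_i$ and the outputs of user $i$, given the indices and that user's channels. The single-user bound lets us assume $\mathsf H(M_i)\le Cn\log L$. A variable without a block index $t$ denotes the whole sequence.

**1) Truncation.** Replace $x_t$ by $0$ when $\|x_t\|^2>L/\epsilon$. Averaged over $t$, this event has probability at most $C_0\epsilon$. We have
$$\frac1m\sum_i\|H_{it}x\|^2\le\Gamma_t\frac{\|x\|^2}L\ \text{ for all }x,\qquad\Gamma_t=\frac pm\big\|[h_{1t}\cdots h_{mt}]\big\|^2,\tag{12}$$
and every moment of $\Gamma_t$ is bounded. Use Lemma 2 and Hölder's inequality with exponents $4/3,8,8$. The sum of the informations changes by at most $C_0\epsilon^{1/12}nL$.

Next, if $|\|h_{it}\|^2-2L|>L^{2/3}$, redraw $h_{it}$ from the Gaussian law conditioned on the complementary shell, keeping the announced index. This happens with probability at most $Ce^{-L^{1/3}/C}$, so by Lemma 2 it costs $o(nL)$. The new $h_{it}$ has norm at most $2\sqrt L$ and at most twice the Gaussian density. The moments of $\Gamma_t$ remain bounded.

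**2) Side information.** We reveal three things to all users.

First, apply Lemma 1 with $\lambda=\epsilon$ to the law of $h_{it}$ given its index. Let $c_{it}$ be the index together with the label. Given $c_{it}$, let $h_{it}$ have mean $\hat h_{it}$ and covariance $\Sigma_{it}$. Its error is $\epsilon^{-1}$-subgaussian. The $c_{it}$ are independent, and given their collection $c$, the channels are independent of each other and of $(M,x)$.

With probability $1-o(1)$, the observed value of $c_{it}$ has probability at least $e^{-L(r_i+2\epsilon)-2\sqrt L}$. The density of $h_{it}$ is at most $(2\pi e)^{-L}e^{o(L)}$. Since the Gaussian law maximizes entropy for a given covariance,
$$\log\det\Sigma_{it}\ge-2L(r_i+2\epsilon)-o(L)\quad\text{with probability }1-o(1).\tag{13}$$

Second, apply Lemma 1 with $\lambda=\epsilon^2$ to the law of the entire codeword $x$ given $c$. The label $G$, generated from $(x,c)$, has $\mathsf H(G|c)\le1+\epsilon nL/2$. The vector $\tilde x=x-\mathrm E[x|c,G]$ is $C$-subgaussian given $(c,G)$, and $\|\tilde x_t\|^2\le CL$. The users subtract the known mean, so from now on $y_{it}=H_{it}\tilde x_t+W_{it}$.

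Third, reveal the sketch $\theta_t$ of $L^{-1/2}\tilde x_t$. Put
$$Q_t=\mathrm E[\tilde x_t\tilde x_t^\top|\theta_t]+L^{-1}I,\qquad N_{it}=\gamma_i^{-1}I+\Sigma_{it}[Q_t].$$
Using fresh noise, define surrogate outputs $\tilde y_{it}=\hat H_{it}\tilde x_t+\mathcal N(0,N_{it})$.

**3) Replacing the outputs.** We show that
$$\sum_i\big|\mathsf I(M_i;y_i|c,G,\theta,h_i)-\mathsf I(M_i;\tilde y_i|c,G,\theta,h_i)\big|=o(nL).\tag{14}$$
Split the users into groups whose sizes lie between $L^{7/8}$ and $3L^{7/8}$. For a group $\mathcal A$, let $\mathcal G_t$ be generated by $c,G,\theta$ and all $(M_j,h_{js},y_{js},\tilde y_{js})$ with $j\in\mathcal A$ and $s\ne t$. Given $(c,G)$, these fields together carry $O(nL^{7/8}\log L)$ information about $\tilde x$.

Let $a_t$ be a top unit eigenvector of $\mathrm E[\tilde x_t\tilde x_t^\top|\mathcal G_t]$, multiplied by the sign of its inner product with $\tilde x_t$. The signs add at most $n$ to the information. Applying (4) to $(a_1,\dots,a_n)/\sqrt n$, conditionally on $(c,G)$, gives
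$$\sum_t\mathrm E\big\|\mathrm E[\tilde x_t\tilde x_t^\top|\mathcal G_t]\big\|\le C\sqrt L\sum_t\mathrm E\,a_t^\top\tilde x_t=o(nL).\tag{15}$$

Fix $v\in\mathbb R^p$. Choose $i\in\mathcal A$ and $t$ uniformly, and suppress these indices. Let $w=L^{-1/2}O_v\tilde x_t$, let $w'$ be a conditionally independent copy given $\mathcal G_t$, and put $\sigma^2=v^\top\Sigma[Q_t]v$. Then
$$w^\top\Sigma w\approx w'^\top\Sigma w'\approx\sigma^2,\qquad w^\top\Sigma w'\approx0.\tag{16}$$
The last relation follows from (15). For the others, (5) gives $w^\top\Sigma w\approx\theta_t^\top O_v^\top\Sigma O_v\theta_t$. If $c_{it}$ were independent of $(\tilde x_t,\theta_t)$, conditioning (5) on $(c_{it},\theta_t)$ would give $\theta_t^\top O_v^\top\Sigma O_v\theta_t\approx\sigma^2$. This relation involves only $(c_{it},\theta_t)$, and $\sum_i\mathsf I(c_{it};\theta_t)\le CL^{3/4}$. Pinsker's inequality transfers it to the true law.

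The vectors $w$, $-w'$ and $w-w'$ are bounded, $(C/L)$-subgaussian and common to the group. So Proposition 1 applies to each. Given $c_{it}$, the channel $h=h_{it}$ is independent of $(\mathcal G_t,w,w')$. Therefore, by (16),
$$\begin{aligned}&\mathrm E\Big|\mathrm E[e^{\mathrm iw^\top h}|\mathcal G_t,h]-e^{-\sigma^2/2}\mathrm E[e^{\mathrm iw^\top\hat h}|\mathcal G_t]\Big|^2\\&\quad=\mathrm E\,e^{\mathrm i(w-w')^\top\hat h}\Big[\phi(w-w')-e^{-\sigma^2/2}\big(\phi(w)+\phi(-w')\big)+e^{-\sigma^2}\Big]\to0.\end{aligned}$$

Thus, given $(\mathcal G_t,h_{it})$, the laws of $H_{it}\tilde x_t$ and $\hat H_{it}\tilde x_t+\mathcal N(0,\Sigma_{it}[Q_t])$ have asymptotically equal characteristic functions. By (12), their second moments are bounded on average over all $(i,t)$.

The laws on $\mathbb R^p$ with a given second moment bound form a compact set in the Wasserstein metric $\mathcal W_{3/2}$. On this set, $\int|\hat\mu-\hat\nu|^2e^{-\|v\|^2}dv$ is continuous and vanishes only if $\mu=\nu$. So the $\mathcal W_{3/2}$ distance between our two laws tends to zero in probability. Its square has bounded mean, so $\mathrm E\,\mathcal W_{3/2}^{3/2}\to0$.

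Now replace $y_{it}$ by $\tilde y_{it}$ one block at a time in $\mathsf h(y_i|c,G,\theta,h_i)$. Each change is a difference of entropies of $y_{it}$ and $\tilde y_{it}$, conditioned on the same subfield of $\sigma(\mathcal G_t,h_{it})$. By Lemma 2 the changes sum to $o(nL)$ over all $(i,t)$. The same holds with $M_i$ added to the conditioning. This proves (14).

**4) A common receiver.** The surrogate channel is Gaussian, so we can adapt the cooperative bound of [8]. Fix $t$ and a value of $\theta_t$, and drop $t$. Let $\mathrm E'$ be expectation over a fresh copy of $(c_1,\dots,c_m)$. Let $K>0$ minimize
$$\mathcal J(K)=\log\det(I+K^{-1}Q)+\epsilon\operatorname{tr}(Q+K)+\sum_i\mathrm E'\Psi(\hat H_iK\hat H_i^\top,N_i).$$
A minimizer exists because $Q>0$. By (9), its stationarity condition is (11), with
$$S_i=\hat H_iK\hat H_i^\top,\qquad B=(Q+K)^{-1}+\epsilon I.$$
The fourth moment hypothesis of Lemma 4 follows from Jensen's inequality. Note that $B$ depends only on $\theta$.

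Define
$$\Phi(c,\theta)=\max_{P_1',\dots,P_m'\ge0}\Big\{\log\det\Big(B+\sum_i\hat H_i^\top P_i'\hat H_i\Big)-\sum_i\operatorname{tr}P_i'N_i\Big\}.$$
Let $(P_i^*)$ be a maximizer and $R^*=(B+\sum_i\hat H_i^\top P_i^*\hat H_i)^{-1}$. The optimality conditions give
$$\hat H_iR^*\hat H_i^\top\le N_i,\qquad\operatorname{tr}P_i^*N_i=\operatorname{tr}P_i^*\hat H_iR^*\hat H_i^\top\le p.$$
Hence $\Phi=\operatorname{tr}BR^*-d-\log\det R^*$. Moreover, each user's surrogate output can be simulated from $V_t=\tilde x_t+\mathcal N(0,R_t^*)$.

The conditioning on $h_i$ is irrelevant for $\tilde y_i$. By (14) and the independence of the messages, the sum of the informations after truncation is at most
$$\mathsf I(M;G,\theta,V|c)+o(nL)\le\frac{\epsilon nL}2+o(nL)+\frac12\sum_t\mathrm E\big[\operatorname{tr}B_tQ_t-\log\det B_t+\Phi_t\big].\tag{17}$$
Here we bounded $\mathsf h(V_t|c_t,\theta_t)$ by its cross entropy with $\mathcal N(0,B_t^{-1})$.

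The matrices $P_i^*$ and $\hat H_i$ are bounded and $B\ge\epsilon I$. So deleting one user changes $\Phi$ by at most $C$. The bounded differences and Donsker–Varadhan inequalities give
$$\mathrm E\Phi\le\mathrm E\,\mathrm E'\Phi+C\sqrt{m\,\mathsf I(c_t;\theta_t)}=\mathrm E\,\mathrm E'\Phi+o(L).$$
With $P_i$ and $R$ as in Lemma 4, concavity gives
$$\Phi\le-\log\det R-\sum_i\operatorname{tr}P_iN_i+\sum_i\operatorname{tr}(P_i^*-P_i)(\hat H_iR\hat H_i^\top-N_i).$$
By Lemma 4(b) and the optimality of $P_i$ in (1), the last sum has $\mathrm E'$-mean at most $C\sqrt L$. By (9) and (11), $\sum_i\mathrm E'\operatorname{tr}P_iN_i=d-\operatorname{tr}BK$. Lemma 4(c) and the formula for $B$ now give
$$\operatorname{tr}BQ-\log\det B+\mathrm E'\Phi\le\min\mathcal J+C\sqrt L.\tag{18}$$

**5) The feedback constraint.** We claim that, uniformly in fixed $0<K_1\le CI$,
$$\mathcal J(K_1)\le d\,\mathcal F^+(Q,K_1)+\epsilon\operatorname{tr}(Q+K_1)+o(L).\tag{19}$$
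The difficulty is that $\Sigma_i\le I$ may fail. Since $\|H_iK_1H_i^\top-I[K_1]\|_2=O(L^{-1/2})$, conditioning on $c_i$ gives
$$\hat H_iK_1\hat H_i^\top=(I-\Sigma_i)[K_1]+o(1)\quad\text{in mean}.$$
Partition the event (13) according to the cube of side $\delta$ that contains $(\Sigma_i[K_1],\Sigma_i[Q])$. The number of cells is bounded and the values of $\Psi$ are bounded, so we may ignore cells of probability below $L^{-1/2}$.

For any other cell $A$, put $\Sigma_A=\mathrm E'[\Sigma_i|A]\le\mathrm E'[h_ih_i^\top|A]$. For every projection $\Pi$, Cauchy–Schwarz gives $\operatorname{tr}\Pi(\Sigma_A-I)\le C\sqrt{L/\Pr A}=o(L)$. Hence $\operatorname{tr}(\Sigma_A-I)_+=o(L)$. By (13) and the concavity of $\log\det$, the matrix $\min(\Sigma_A,I)$ lies in $\mathcal D(r_i+3\epsilon)$. Compare with this matrix on $A$ using (10), and let $\delta\to0$. This proves (19).

By (19) and Lemma 3,
$$\min\mathcal J\le d\,\mathcal V_L\big(\operatorname{tr}Q/(LT)\big)+C_0\epsilon^{1/3}(d+\operatorname{tr}Q)+o(L).$$
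The average of $\mathrm E\operatorname{tr}Q_t/(LT)$ is at most $\rho+2/L$. So (17) and (18) give $\bar C_L(\rho)\le\operatorname{cav}\mathcal V_L(\rho)+C_0\epsilon^{1/12}+o(1)$. Let $\epsilon\to0$. ∎

### D. Proof of Theorem 1: Achievability

**1) Parameters.** Choose $Q$ within $\epsilon$ of the supremum in $\mathcal V_L(\rho)$. Replace it by $\min(Q+L^{-1}I,\epsilon^{-1/2})$, and use the rates $(r_i-3\epsilon)_+$ in $\mathcal F$. By (10) and Lemma 3, $\inf_K\mathcal F$ decreases by at most $C_0\epsilon^{1/3}+o(1)$. Let $K$ minimize $d\mathcal F(Q,K)+\epsilon\operatorname{tr}(Q+K)$. Another use of Lemma 3 gives $\epsilon\operatorname{tr}(Q+K)\le C_0\epsilon^{1/3}d$.

Each maximum in $\mathcal F$ is over a compact family of $C^1$ functions. By Danskin's theorem, the first order condition at $K$ holds for suitable convex combinations of the gradients at maximizers. We view these combinations as independent random maximizers $\Sigma_i$. Given $\Sigma_i$, let $h_i=\hat h_i+e_i$ with independent $\hat h_i\sim\mathcal N(0,I-\Sigma_i)$ and $e_i\sim\mathcal N(0,\Sigma_i)$. The first order condition is then (11), with
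$$B=(Q+K)^{-1}+\epsilon I,\qquad S_i=(I-\Sigma_i)[K],\qquad N_i=\gamma_i^{-1}I+\Sigma_i[Q].$$
In particular $K\le I/\epsilon$, and Lemma 4 applies.

**2) Coding.** Let $J$ stack the matrices $P_i^{1/2}\hat H_i$. Given the feedback, take
$$U=(U_1,\dots,U_m)\sim\mathcal N(0,I+JB^{-1}J^\top),\qquad x=RJ^\top U.$$
This is a random coding form of regularized vector perturbation [16]. Marton's scheme, in its successive Gelfand–Pinsker form [17], achieves the sum rate
$$\sum_i\big[\mathsf I(U_i;y_i)-\mathsf I(U_i;U_1,\dots,U_{i-1})\big]=\mathsf h(U)-\sum_i\mathsf h(U_i|y_i).$$
We use it separately for each value of the public feedback. The resulting rate per block is at least
$$-\frac12\mathrm E\log\det(BR)-\frac12\sum_i\big(\mathrm E\|U_i-P_i^{1/2}y_i\|^2-p\big).\tag{20}$$

Given the feedback, $x$ has covariance $B^{-1}-R\le Q+K-R$, and $U-Jx$ has covariance $I-JRJ^\top$. By Lemma 4(a), the power is at most $\rho+o(1)$. By Lemma 4(a), (b) and (9),
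$$\mathrm E\|U_i-P_i^{1/2}y_i\|^2-p\le\mathrm E\operatorname{tr}P_i\big(N_i+\Sigma_i[K-R]-\hat H_iR\hat H_i^\top\big)=O(L^{-1/2}).$$
By Lemma 4(c), (20) is therefore at least $\frac12[d\mathcal F(Q,K)-\epsilon\operatorname{tr}(Q+K)]-C\sqrt L$.

**3) Quantization.** It remains to produce the pairs $(\hat h_i,h_i)$ with finite feedback. If $r_i\le3\epsilon$, then $\Sigma_i=I$ and no feedback is needed. Otherwise, draw $M'=\lfloor e^{Lr_i}\rfloor$ independent copies of $\hat h_i$. The user selects one with probability proportional to the likelihood of $h_i$.

Let $\imath$ be the information density of the Gaussian pair. The soft covering lemma [18] states that, for every $\tau$, the selected pair is within total variation $\Pr(\imath>\tau)+\sqrt{e^\tau/M'}$ of the Gaussian pair. Here $\mathrm E\imath\le L(r_i-3\epsilon)$, and $\imath-\mathrm E\imath$ is a sum of $2L$ independent, uniformly subexponential variables. With $\tau=L(r_i-\epsilon)$, the distance is exponentially small in $L$. The integrands in (20) and in the power have polynomially bounded second moments under both laws, so their means change by $o(1)$.

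Time sharing over the $\Sigma_i$ and the codebooks, followed by $\epsilon\to0$, gives $\mathcal V_L(\rho)\le\bar C_L(\rho+o(1))+o(1)$, uniformly for bounded $\rho$. The choice $K=I/(2\bar\gamma)$ shows that $\mathcal V_L(\rho)\le\log(1+\bar\gamma\rho)$. So, for any fixed $\rho_0$ and all $\rho\ge0$,
$$\mathcal V_L(\rho)\le\bar C_L(\rho+o(1))+o(1)+\rho\,\frac{\log(1+\bar\gamma\rho_0)}{\rho_0}.$$
The right side is concave, so it also bounds $\operatorname{cav}\mathcal V_L$. At fixed $\rho>0$, concavity removes the $o(1)$ excess power. Let $\rho_0\to\infty$. ∎

### E. Proof of Theorem 2

Given $q$, let $Q$ multiply antenna $l$ by $q_l/2$, and restrict $\Sigma$ to multiplication of antenna $l$ by $D_l$. For any $K$, let $k_l$ be the trace of its $l$th $2\times2$ diagonal block. Then $(I-\Sigma)[K]=\langle(1-D)k\rangle I$ and $\Sigma[Q]=\langle Dq\rangle I$. The function $\log\det(I+K^{-1}Q)$ is convex in $K$ [19] and invariant under phase rotations of the antennas. Averaging $K$ over these rotations shows that $\mathcal V_L$ is at least (2).

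Conversely, let $2Q$ have eigenvalues $\tilde q_1\ge\dots\ge\tilde q_{2L}$, and put $q_l=\tilde q_{2l}$. In (2) we may assume $k_l\ge1/L$, at a cost of $O(1/L)$. Let $K$ have eigenvalue $k_l/2$ on the $l$th pair of eigenvectors.

For $T=1$ and $|v|=1$, the matrix $O_v$ is orthogonal. Given $\Sigma\in\mathcal D(r_i)$, let $D_l$ be the mean of the $l$th pair of diagonal entries of $O_v^\top\Sigma O_v$ in this eigenbasis. Hadamard's inequality shows that $D$ is admissible. Also
$$v^\top(I-\Sigma)[K]v=\langle(1-D)k\rangle,\qquad v^\top\Sigma[Q]v\ge\langle Dq\rangle.$$
So both eigenvalues in (1) are at most the maximum in (2). Finally, by telescoping, $\log\det(I+K^{-1}Q)$ exceeds $2\sum_l\log(1+q_l/k_l)$ by at most $\log(1+L\tilde q_1)$. Thus $\mathcal V_L$ exceeds (2) by at most $L^{-1}(C+\log(1+2L^2\rho))$. This bound is concave in $\rho$, so it also holds for the majorants. ∎

### F. Proof of Theorem 3

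For $0<u<1$ put
$$f(\xi,\rho)=\log(1+u\eta(\xi)),\qquad\varphi(\rho)=\max_{\xi\ge r}\frac{r f(\xi,\rho)}{\xi}.$$
Let $b=\rho(1-u)/(1+\rho u)$, $s=\rho/(\rho+e^\xi)$ and $t=b/(b+e^\xi)$. Then
$$f_\xi=s-t\ \propto\ \frac1{\cosh(\xi-\xi_0)+\kappa},\qquad\xi_0=\tfrac12\log(\rho b),\quad\kappa=\frac{\rho+b}{2\sqrt{\rho b}}\ge1.\tag{21}$$
So $f$ vanishes at $\xi=0$, is increasing and bounded, and is convex before $\xi_0$ and concave after it. It follows that $f/\xi$ is unimodal, and that $\varphi(\rho)$ is the value at $r$ of the least concave majorant of $f(\cdot,\rho)$.

**Lemma 5.** *The function $\varphi$ is concave.*

*Proof.* The maximizer is either $r$ or a simple root $\xi>\xi_0$ of $f=\xi f_\xi$. So $\varphi'$ is locally Lipschitz, and it suffices to check the sign of $\varphi''$ in the two cases. Put $y=1-e^{-f}$ and $z=\xi-\xi_0$. Direct calculation gives
$$\rho f_\rho=(1-s)y,\qquad-\rho^2f_{\rho\rho}=(1-s)y\big(2s+(1-s)y\big),\qquad\rho f_{\xi\rho}=(1-s)(s-t+ty),$$
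$$-f_{\xi\xi}=(s-t)(1-s)(1-t)(1-e^{-2z}),\qquad\frac{s-t}y=s+\frac1{e^\xi-1}.$$
In the first case, $\varphi''=f_{\rho\rho}<0$.

In the second case we need $f_{\rho\rho}f_{\xi\xi}\ge(f_{\xi\rho}-f_\rho/\xi)^2$. Since $1/\xi=(s-t)/f$ and $0\le1-y/f\le y$, we have $0\le\rho(f_{\xi\rho}-f_\rho/\xi)\le s(1-s)y$. It therefore suffices to show
$$2(1-t)\Big(1+\frac1{s(e^\xi-1)}\Big)(1-e^{-2z})\ge1.\tag{22}$$

Put $\tau=\tanh(z/2)$ and $\vartheta=\tanh(\xi/2)$. The equation $f=\xi f_\xi$ says that the mean of (21) on $[0,\xi]$ equals its value at $\xi$. Now $1/(\cosh+\kappa)$ is a concave increasing function of $1/(\cosh+1)$. By Jensen's inequality, the mean of the latter is at least its value at $\xi$. Evaluating this mean gives
$$1-\tau\vartheta\le\frac\vartheta{\operatorname{artanh}\vartheta}\le1-\frac{\vartheta^2}3,$$
where the last step compares power series using $2j+1\le3^j$. So $\tau/\vartheta\ge1/3$.

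Since $z>0$ and $b\le\rho$, we have $1-t\ge s$ and $2(1-t)\ge1+\tau$. The left side of (22) is thus at least
$$\frac{4\tau(\tau+1/\vartheta)}{(1+\tau)^2}\ge\frac{4\tau^2+4/3}{(1+\tau)^2}=1+\frac{3(\tau-1/3)^2}{(1+\tau)^2}\ge1.\qquad∎$$

**Lemma 6.** *Let $Z>0$, let $\Delta=\operatorname{diag}(\delta_j)$ with $0\le\delta_1\le\delta_2\le\cdots$, and let $\omega_1\ge\omega_2\ge\dots\ge0$. Then*
$$\sum_j\omega_j[(Z+\Delta)^{-1}]_{jj}\le\sum_j\omega_j[(Z+\delta_jI)^{-1}]_{jj}.$$

*Proof.* It suffices to take $\omega_j=1_{\{j\le l\}}$. The leading $l\times l$ block of $(Z+\Delta)^{-1}$ is $(Z'+\Delta_1)^{-1}$, where $Z'=Z_{11}-Z_{12}(Z_{22}+\Delta_2)^{-1}Z_{21}>0$. Integrating the Golden–Thompson inequality $\operatorname{tr}e^{-t(Z'+\Delta_1)}\le\operatorname{tr}e^{-tZ'}e^{-t\Delta_1}$ over $t>0$ gives
$$\operatorname{tr}(Z'+\Delta_1)^{-1}\le\sum_{j\le l}[(Z'+\delta_jI)^{-1}]_{jj}.$$
For $j\le l$ we have $\Delta_2\ge\delta_jI$. Hence $(Z'+\delta_jI)^{-1}$ is at most the leading block of $(Z+\delta_jI)^{-1}$. ∎

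**Lower bound.** We may take $T=1$, since $T$ codes can run in parallel on the same feedback. In (2), spread the power equally over $\lfloor aL\rfloor$ antennas. Take $D=e^{-r/a}$ on these antennas and $D=1$ elsewhere. By convexity, $k$ may be taken constant on the active antennas. Write $q/k=u\eta(r/a)$ there. Values $u>1$ give a larger objective than $u=1$, so the infimum tends to the inner minimum in (3).

**Upper bound.** Fix $u\in(0,1)$ and $Q$ with $\operatorname{tr}Q\le d\rho/2$. Let $\Upsilon$ be the infimum of $\log\det(I+K^{-1}Q)$ over $K>0$ subject to
$$u(I-\Sigma)[K]\le I+\Sigma[Q]\quad\text{for all }\Sigma\in\mathcal D(r).$$
Then $\inf_K\mathcal F\le\Upsilon/d+(m/L)\psi(1/u)$. We show that $\Upsilon\le d\varphi(\rho)$.

The program is convex and strictly feasible, and its constraints form a compact family. By Lagrange duality, there are finitely many $v_k\in\mathbb C^T$ and $\Sigma_k\in\mathcal D(r)$ such that
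$$\Upsilon=\inf_{K>0}\big\{\log\det(I+K^{-1}Q)+u\operatorname{tr}K(A-\Xi)-\operatorname{tr}Q\Xi-\tfrac12\operatorname{tr}A\big\},$$
where $A=\sum_kO_{v_k}^\top O_{v_k}$ and $\Xi=\sum_kO_{v_k}^\top\Sigma_kO_{v_k}\le A$. If $A=0$, then $\Upsilon=0$. Otherwise put $\lambda=\operatorname{tr}A/(d\rho)$, $B=\lambda I+\Xi$ and $K=(B+u(A-\Xi))^{-1}$. The inequality $\log\det(Q+K)\le\operatorname{tr}B(Q+K)-d-\log\det B$ gives
$$\Upsilon\le\log\det\big(\lambda I+\Xi+u(A-\Xi)\big)-\log\det(\lambda I+\Xi).$$
The right side is scale invariant, so we take $\lambda=1$.

The operator $A$ is right multiplication by $\Omega=\sum_kv_kv_k^\dagger$. The eigenvalues $\rho_1,\dots,\rho_T$ of $\Omega$ have mean $\rho$, and the corresponding projections $\Pi_l$ on $\mathbb R^d$ have rank $2L$. Zero eigenvalues contribute nothing, so we restrict to the range of $A$. Put
$$Z=A^{-1},\qquad\Delta=A^{-1/2}\Xi A^{-1/2}=\sum_kO_{v_k'}^\top\Sigma_kO_{v_k'},\qquad v_k'=\Omega^{-1/2}v_k.$$
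Since $\sum_kO_{v_k'}^\top O_{v_k'}=I$, operator concavity of the logarithm gives $\log\Delta\ge\sum_kO_{v_k'}^\top(\log\Sigma_k)O_{v_k'}$. For each $l$, the matrices $O_{v_k'}\Pi_lO_{v_k'}^\top$ are nonnegative multiples of $I$ that sum to $I$. Hence
$$\operatorname{tr}\Pi_l\log\Delta\ge-2Lr.\tag{23}$$

Work in an eigenbasis of $\Delta$, with eigenvalues $\delta_j\in(0,1]$. Lemma 6 with $\omega_j=1-\delta_j$ gives
$$\Upsilon\le\int_0^u\operatorname{tr}\Big[(I-\Delta)\big(Z+\Delta+\sigma(I-\Delta)\big)^{-1}\Big]d\sigma\le\sum_l\sum_j[\Pi_l]_{jj}\,f(-\log\delta_j,\rho_l).$$
By (23) and Jensen's inequality, the inner sum is at most $2L\varphi(\rho_l)$. Lemma 5 then gives $\Upsilon\le d\varphi(\rho)$.

So $\mathcal V_L\le\varphi+(m/L)(u-1-\log u)$. The right side is concave in $\rho$, and hence also bounds $\operatorname{cav}\mathcal V_L$. Substituting $a=r/\xi$ and minimizing over $u$ gives (3) with the maximum and minimum exchanged. The expression in (3) extends continuously to $a=0$, is quasiconcave in $a\in[0,1]$, and is convex in $\log u$. Sion's minimax theorem allows the exchange. ∎
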